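\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\DeclareMathOperator{\dive}{div}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Inviscid, resistive MHD]{Instability of a uniform magnetic field in the inviscid, resistive magnetohydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the magnetohydrodynamics (MHD) equations on the plane, with resistivity and without viscosity, near a fluid at rest in a uniform magnetic field. This equilibrium is stable in $H^1$, and its linearization is stable in every $H^s$. We show that it is nonlinearly unstable in $H^s$ for every $s>1$, and that generic perturbations have unbounded orbits. For $s\ge 5/2$ the instability persists under an arbitrary loss of derivatives.
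\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns the long-time dynamics of the inviscid, resistive MHD equations in the plane:
\begin{align}\label{eq:MHD}
\begin{split}
\p_t V+V\cdot\nabla V+\nabla\Pi&=B\cdot\nabla B,\\
\p_t B+V\cdot\nabla B&=\mu\Delta B+B\cdot\nabla V,\\
\dive V=\dive B&=0,\qquad (t,x,y)\in\R_+\times\R^2.
\end{split}
\end{align}
Here $V$ is the velocity, $B$ the magnetic field, $\Pi$ the total pressure and $\mu>0$ the resistivity. Global solutions exist in $H^1$ \cite{LZ,CW}, but whether smooth data remain smooth is a long-standing open problem.

A second basic question is whether the stationary solution
\begin{align}\label{eq:stat}
V=0,\qquad B=(\alpha,0),\qquad \alpha\neq0,
\end{align}
is stable in the Sobolev spaces $H^s$, $s>2$, of the local theory. A uniform field damps the motion of a resistive fluid \cite{Dav}, and the existing results point towards stability. On the torus it holds for perturbations with reflection symmetries \cite{ZZ,JXY} and for Diophantine field directions \cite{CZZ}; see \cite{WZ} for $\alpha=0$. On $\R^2$ it holds when some damping or partial viscosity is added to the velocity equation \cite{BLW,LJWY,LWZ}. To our knowledge the question for \eqref{eq:MHD} itself has remained open. The closest negative result is the mild ill-posedness of \cite{WuZhao}, which builds on \cite{EM}. It concerns the $L^\infty$ norm of the vorticity on short time intervals and does not apply to data that are small in $H^s$, $s>2$.

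We answer the question in the negative. By scaling we may take $\alpha=\mu=1$. The perturbations $u=V$ and $b=B-e_1$ then solve
\begin{align}\label{eq:NL}
\begin{split}
\p_t u+u\cdot\nabla u+\nabla\Pi&=\p_x b+b\cdot\nabla b,\\
\p_t b+u\cdot\nabla b&=\Delta b+\p_x u+b\cdot\nabla u,\\
\dive u=\dive b&=0.
\end{split}
\end{align}
We write $\nabla^\perp=(-\p_y,\p_x)$, $\omega=\nabla^\perp\cdot u$, $j=\nabla^\perp\cdot b$ and $b=\nabla^\perp\phi$. Our analysis is organized around the \emph{good unknown}
\begin{align}\label{eq:G}
G:=j+u_2,\qquad\text{which satisfies}\qquad G=(\p_t+u\cdot\nabla)\phi .
\end{align}

The guiding idea comes from the work of Dolce, Knobel and Zillinger \cite{DKZ} on the viscous, non-resistive equations near Couette flow. There, a good unknown ties the dissipated field to the transported one. What is left of their coupling is a damping of order zero, which a shear makes integrable in time. The transported field therefore survives, and its derivatives grow. We use the same mechanism with the roles of fluid and magnetic field exchanged. Near Couette flow this exchanged structure appears in \cite{KZ,ZhaoZi}. In our problem there is no background flow, so the shear has to be part of an arbitrarily small perturbation.

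By a \emph{solution} of \eqref{eq:NL} we mean a distributional solution on $[0,\infty)$ that is weakly continuous in time with values in $H^1$ and satisfies $b\in L^2_{loc}([0,\infty);H^2)$. Solutions exist for all divergence-free $H^1$ data \cite{LZ,CW}, since the constant field only adds skew-symmetric terms. They are not known to be unique, but they agree with the smooth solution as long as it exists. The following facts are essentially contained in these references and are recalled in the appendix.

\begin{prop}[Stability in $H^1$]\label{prop:H1}
Every solution satisfies
\begin{align}\label{eq:H1}
\sup_{t\ge0}\|(u,b)(t)\|_{H^1}^2+\int_0^\infty\|j\|_{H^1}^2\,dt\le C\|(u_{in},b_{in})\|_{H^1}^2\,e^{C\|(u_{in},b_{in})\|_{L^2}^2}.
\end{align}
If the data of a sequence of solutions converge weakly in $H^1$, then a subsequence converges, weakly in $H^1$ at every time, to a solution with the limiting data.
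\end{prop}

Our main result shows that stability fails as soon as more than one derivative is measured. We denote by $W^{s,p}$ the Bessel potential spaces, so that $W^{s,2}=H^s$.

\begin{thm}\label{thm:main}
Let $1<p<\infty$ and $N\ge s>1$, and suppose that
\begin{align}\label{eq:range}
(N-1)(5-2s)<3(s-1).
\end{align}
For all $\eps,K>0$ there exist $\psi_{in}\in C_c^\infty(\R^2)$ and $t_*>0$ with
\[
\|\psi_{in}\|_{W^{N+1,p}}\le\eps,
\]
such that every solution of \eqref{eq:NL} with data $u_{in}=\nabla^\perp\psi_{in}$, $b_{in}=0$ satisfies
\[
\|u(t_*)\|_{W^{s,p}}\ge K.
\]
Condition \eqref{eq:range} holds for $N=s$ whenever $s>1$, and for all $N$ whenever $s\ge\frac52$.
\end{thm}

\begin{cor}\label{cor:generic}
Let $s,N$ be as in Theorem \ref{thm:main}. Among divergence-free data in $H^N(\R^2)$, those admitting a solution with $\sup_{t\ge0}\|u(t)\|_{H^s}<\infty$ form a meagre set. If $s\ge\frac52$, the same holds in the Fr\'echet space $H^\infty(\R^2)$.
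\end{cor}

We add some remarks on these statements.
\begin{itemize}
\item By Proposition \ref{prop:H1}, the condition $s>1$ is sharp for $p=2$. The instability is nonlinear, since the linearized flow is a contraction on every $H^s$.
\item For $s>2$ the smooth solution continues as long as its $H^s$ norm is bounded. Hence the norm of $(u,b)$ reaches the level $K$ while the solution is still smooth. For example, data that are arbitrarily small in $H^{100}$ can become arbitrarily large in $H^3$.
\item The stream function itself is small. Thus, for $p=2$, additional smallness in $\dot H^{-\sigma}$ with $0<\sigma\le1$ does not restore stability.
\item The data consist of long, thin jets carrying a weak wave. A single jet system has amplitude $\theta$ and length of order $\theta^{-1}$, so it is small in $L^p$ exactly when $p>1$. Our method says nothing about stability under $L^1$-type smallness assumptions. We also make no claim about global regularity.
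\item Several tools are adapted from other settings. Instability through the shearing of small scales goes back to Yudovich \cite{Yud} and Koch \cite{Koch} for the Euler equations. Relative energies were used for hydrostatic limits by Brenier \cite{Bre}. Distant copies are superposed in \cite{BL}, and Baire category arguments for norm growth appear in \cite{Hani,DE}.
\end{itemize}

The article is organized as follows.
\begin{itemize}
\item Section \ref{sec:linear} discusses the linearized equations and introduces a long-wave model.
\item Section \ref{sec:model} constructs periodic solutions of this model whose vorticity moves to high frequencies.
\item Section \ref{sec:limit} shows that $G$ is negligible for long waves, and deduces that every solution of \eqref{eq:NL} follows the model.
\item Section \ref{sec:inst} proves Theorem \ref{thm:main} and Corollary \ref{cor:generic}.
\end{itemize}
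Throughout, $\|\cdot\|$ is the $L^2$ norm, $\T=\R/2\pi\mathbb Z$ and $\{f,g\}=\p_xf\,\p_yg-\p_yf\,\p_xg$.

\section{Linear Stability and the Long-Wave Model}\label{sec:linear}

The linearization of \eqref{eq:NL} reads $\p_tu=\p_xb$, $\p_tb=\Delta b+\p_xu$. Its coupling is skew-symmetric, so for every $s$
\[
\frac12\frac{d}{dt}\|(u,b)\|_{H^s}^2+\|\nabla b\|_{H^s}^2=0.
\]
In terms of the good unknown, the linearized vorticity equation $\p_t\omega=\p_xj$ becomes
\begin{align}\label{eq:lin}
\p_t\omega=-\p_x^2\Delta^{-1}\omega+\p_xG.
\end{align}

\subsection{The growth mechanism}
This subsection is heuristic and is not used in the proofs. If $G$ is neglected in \eqref{eq:lin}, a vorticity wave of frequency $(k,\eta)$ is damped at the rate $k^2/(k^2+\eta^2)$. Let $k,\eta>0$ and place the wave in a shear of rate $\theta\ll1$, so that its vertical frequency becomes $\eta+\theta kt$. The total damping is then at most
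\[
\int_0^\infty\frac{k^2}{(\eta+\theta kt)^2}\,dt=\frac{k}{\theta\eta}.
\]
A wave with $k\sim\theta\eta$ thus keeps a fixed fraction of its amplitude, while its frequency grows on the time scale $\theta^{-2}$. During this time the fluid travels a distance of order $\theta^{-1}$, so the shear only needs to have that length.

This suggests the ansatz
\begin{align}\label{eq:scale}
u\approx\theta\nabla^\perp(\Psi^\theta),\qquad\text{where}\qquad F^\theta(t,x,y):=F(\theta^2t,\theta x,y).
\end{align}
We set $G=0$ and keep the leading order in $\theta$.

\subsection{The model}
The resulting \emph{long-wave model} is
\begin{align}\label{eq:model}
\p_t\Omega+\{\Psi,\Omega\}+\p_x^2\Psi=0,\qquad\Omega=\p_y^2\Psi.
\end{align}
We consider it for doubly periodic $\Psi$ with zero mean in $y$, and let $\p_y^{-1}$ be the primitive with zero mean. With $U=\nabla^\perp\Psi$ it has the velocity form
\begin{align}\label{eq:modelU}
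\p_tU_1+U\cdot\nabla U_1+\p_xP=0,\qquad U_2+\p_yP=0.
\end{align}
Here $P=-\p_y^{-1}\p_x\Psi-\overline{U_1^2}$, and the bar denotes the mean in $y$. Indeed, the left-hand side of the first equation has zero mean in $y$, and its $y$-derivative vanishes by \eqref{eq:model}.

\section{Growth in the Model: Energy Functionals and Bootstrap}\label{sec:model}

Fix $S\in C^\infty(\T)$ with zero mean and $S'(y)=y$ for $|y|\le1$. Fix also a nonzero real function $\chi\in C^\infty(\T)$ supported in $[-1,1]$. In this section all implicit constants depend only on $S$ and $\chi$.

\begin{prop}\label{prop:model}
There exist $n_0,c_0>0$ with the following property. Let $0<\delta\le1$, and let $n\ge n_0$ and $2\le T\le\delta^{-2/3}$ be integers. Then \eqref{eq:model} has a solution on $[0,T-1]\times\T^2$ with $\Psi,\p_t\Psi\in L^\infty_tC^6$ and
\begin{align}\label{eq:data}
\Psi(0)=S(y)-\delta n^{-3}\p_y\big(\chi(y)\sin(nx+ny)\big),
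\end{align}
which satisfies
\begin{align}\label{eq:growth}
\frac1{4\pi^2}\int_{\T^2}\Omega(T-1)\,\chi(y)\cos(nx+nTy)\,dx\,dy\ge c_0\delta.
\end{align}
\end{prop}

The time $T$ will be a power of $n$, so we cannot afford bounds that are exponential in time. They are avoided because the horizontal period $2\pi/n$ is short, and for such periods the damping makes the shear stable.

The model is invariant under $\Psi\mapsto n^2\Psi(t-1,x/n,y/n)$. We therefore work with
\[
t\in[1,T],\qquad x\in\T,\qquad y\in\R/2\pi n\mathbb Z,
\]
and represent $y$ in $[-\pi n,\pi n]$. For $v=\p_y\Psi$, equation \eqref{eq:model} says that
\[
\p_tv+\{\Psi,v\}+\p_y^{-1}\p_x^2\Psi\quad\text{is independent of }y.
\]
We split $\Psi=\Psi_s+\Psi_a+\Psi_r$ into a shear, an approximate wave and a remainder, and use the same subscripts for $v$ and $\Omega$. The first two parts are
\begin{gather*}
\Psi_s=n^2S(y/n),\qquad \Psi_a=\p_yA,\\
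A=-\delta\,a(t)\,t^{-3}\chi(y/n)\sin(x+ty),\qquad a(t)=e^{1/t-1}.
\end{gather*}
Then \eqref{eq:data} corresponds to $\Psi_r(1)=0$.

The shear is a stationary solution with $|\p_y^l\Omega_s|\lesssim n^{-l}$, and $v_s=y$ on the support of $A$. Write $\chi_n=\chi(y/n)$. Up to terms in which a derivative falls on $\chi_n$,
\begin{align*}
\Psi_a&\simeq-\delta at^{-2}\chi_n\cos(x+ty),\\
v_a&\simeq\delta at^{-1}\chi_n\sin(x+ty),\\
\Omega_a&\simeq\delta a\chi_n\cos(x+ty).
\end{align*}
Each derivative on $\chi_n$ gains a factor $(nt)^{-1}$ over these expressions.

The residual of $\Psi_s+\Psi_a$ in the equation for $v$ is, up to a function of $(t,x)$,
\[
R=(\p_t-y\p_x)v_a+\p_x\Psi_a+\p_x^2A+\{\Psi_a,v_a\}.
\]
The operator $\p_t-y\p_x$ annihilates the phase $x+ty$. The leading linear terms of $R$ thus add up to a multiple of
\[
(a/t)'+at^{-2}+at^{-3}=0.
\]
The leading part of $\{\Psi_a,v_a\}$ also vanishes, since both factors are functions of the same phase. Consequently,
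\begin{align}\label{eq:res}
|\p_x^k\p_y^lR|\lesssim\delta n^{-1}t^{l-3}\qquad\text{for }k+l\le11.
\end{align}

The remainder solves
\begin{align}
\p_tv_r+\p_y^{-1}\p_x^2\Psi_r&=v_s\p_xv_r-\Omega_s\p_x\Psi_r-\calN[v]-R+c(t,x),\label{eq:vr}\\
\p_t\Omega_r+\p_x^2\Psi_r&=v_s\p_x\Omega_r-\Omega_s'\p_x\Psi_r-\calN[\Omega]-\p_yR,\label{eq:or}
\end{align}
where
\[
\calN[f]=\{\Psi_r,f_a\}+\{\Psi_a,f_r\}+\{\Psi_r,f_r\}.
\]
The function $c$ plays no role, because $v_r$ has zero mean in $y$.

Vertical derivatives grow to size $T$, so we use the weighted derivatives
\[
D^\gamma=\p_x^{\gamma_1}(T^{-1}\p_y)^{\gamma_2}.
\]
With $\kappa=4\|S''\|_{L^\infty}^2$ we define the energy and dissipation functionals
\begin{align*}
E&=\sum_{|\gamma|\le10}\Big(\|D^\gamma v_r\|^2+\kappa\|D^\gamma\Omega_r\|^2\Big),\\
\calD&=\sum_{|\gamma|\le10}\Big(\|D^\gamma\p_x\Psi_r\|^2+\kappa\|D^\gamma\p_xv_r\|^2\Big).
\end{align*}
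Our bootstrap hypothesis is
\begin{align}\tag{Bh}\label{eq:Bh}
E(t)\le\delta^2.
\end{align}

\begin{lemma}\label{lem:energy}
If $n$ is sufficiently large and \eqref{eq:Bh} holds, then
\[
\frac{d}{dt}E\lesssim(T^{-1}+t^{-2})E+\delta n^{-1/2}t^{-2}\sqrt E.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:model}]
The coefficient $T^{-1}+t^{-2}$ has integral at most $2$ over $[1,T]$. Since $E(1)=0$, Lemma \ref{lem:energy} gives
\begin{align}\label{eq:Ebound}
E(t)\lesssim\delta^2/n.
\end{align}
For large $n$ this improves \eqref{eq:Bh}, and so it holds on all of $[1,T]$.

The same estimates hold for the Galerkin truncations of \eqref{eq:or} to finitely many Fourier modes with nonzero vertical frequency, because the truncation commutes with derivatives. Passing to the limit gives a solution with $\Psi_r\in L^\infty_tH^{10}$. The equation then gives $\p_t\Psi_r\in L^\infty_tH^8$.

Finally, test $\Omega(T)$ against $\chi_n\cos(x+Ty)$. The shear contributes zero. The wave contributes $\pi\delta n\,a(T)\int_\T\chi^2+O(\delta)$, where $a(T)\ge e^{-1}$. By \eqref{eq:Ebound} the remainder contributes $O(\delta)$. Dividing by the area $4\pi^2n$ and scaling back gives \eqref{eq:growth}.
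\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:energy}]
Apply $D^\gamma$ to \eqref{eq:vr} and \eqref{eq:or}, test with $D^\gamma v_r$ and $\kappa D^\gamma\Omega_r$ respectively, and sum over $\gamma$. The left-hand sides give $\frac12E'+\calD$. We estimate the right-hand sides, writing $f$ for either $v$ or $\Omega$.

\underline{The shear.}
In $v_s\p_xf_r$ the top-order term integrates to zero. Each commutator term trades at least one vertical derivative for a factor $T^{-1}$, so these terms contribute $O(T^{-1}E)$. In the same way, the commutators of $D^\gamma$ with $\Omega_s$ and $\Omega_s'$ contribute $O(T^{-1}\sqrt{\calD E})$.

Two terms remain. In both of them the $x$-average of $v_r$ drops out, so Poincar\'e's inequality in $x$ applies. By the choice of $\kappa$,
\begin{align*}
\sum_\gamma|\langle\Omega_sD^\gamma\p_x\Psi_r,D^\gamma v_r\rangle|&\le\|S''\|_{L^\infty}\sum_\gamma\|D^\gamma\p_x\Psi_r\|\,\|D^\gamma\p_xv_r\|\\
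&\le\tfrac14\calD.
\end{align*}
For the other term we integrate by parts in $y$ and use $\langle\Omega_s'D^\gamma\p_xv_r,D^\gamma v_r\rangle=0$. This gives
\[
|\langle\Omega_s'D^\gamma\p_x\Psi_r,D^\gamma\Omega_r\rangle|=|\langle\Omega_s''D^\gamma\p_x\Psi_r,D^\gamma v_r\rangle|\lesssim n^{-2}\calD.
\]
For large $n$ the two terms together are at most $\frac12\calD$.

\underline{The action of the remainder on the wave.}
We have $|D^\beta\p_yf_a|\lesssim\delta T$ and $|D^\beta\p_xf_a|\lesssim\delta$. Hence
\[
\{\Psi_r,f_a\}=\p_x\Psi_r\,\p_yf_a-v_r\p_xf_a
\]
contributes $O(\delta T\sqrt{\calD E}+\delta E)$.

\underline{The action of the wave on the remainder.}
In $\{\Psi_a,f_r\}$ the top-order term integrates to zero. The other terms have the form
\[
D^\beta\p_x\Psi_a\;D^{\gamma-\beta}\p_yf_r\qquad\text{or}\qquad D^\beta v_a\;D^{\gamma-\beta}\p_xf_r,\qquad|\beta|\ge1.
\]
Since $|D^\beta\p_x\Psi_a|\lesssim\delta t^{-2}$ and $|D^\beta v_a|\lesssim\delta$, they contribute $O((\delta Tt^{-2}+\delta)E)$.

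\underline{The self-interaction of the remainder.}
In $\{\Psi_r,f_r\}$ the top-order term again integrates to zero. The other terms are $Tgh$ with $g=D^\beta\p_x\Psi_r$, or $gh$ with $g=D^\beta v_r$. In both cases $h=D^{\beta'}f_r$, with $|\beta|,|\beta'|\le10$ and $|\beta|+|\beta'|\le11$.

One-dimensional Sobolev inequalities give, uniformly in $n$,
\[
\|gh\|\lesssim(\|g\|+\|\p_yg\|)(\|h\|+\|\p_xh\|).
\]
The same bound holds with the extra $x$-derivative placed on $g$ and $\p_yg$ instead of $h$. We place it on the factor of lower order. The norms of $g$ and $\p_yg$ are bounded by $\sqrt\calD$ in the first case and by $\sqrt E$ in the second. These terms therefore contribute $O(T\sqrt\calD\,E+E^{3/2})$.

\underline{The residual.}
The domain has area $4\pi^2n$, so by \eqref{eq:res} the residual contributes $O(\delta n^{-1/2}t^{-2}\sqrt E)$.

We collect these bounds, use \eqref{eq:Bh}, and absorb the factors $\sqrt\calD$ by Young's inequality. This yields
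\[
E'\lesssim\big(T^{-1}+\delta^2T^2+\delta+\delta Tt^{-2}\big)E+\delta n^{-1/2}t^{-2}\sqrt E.
\]
The claim follows from $\delta\le T^{-3/2}$.
\end{proof}

\section{The Long-Wave Limit: Control of the Good Unknown}\label{sec:limit}

We now compare solutions of \eqref{eq:NL} with compactly supported approximate solutions of the model. Let $\Psi,P$ be functions on $[0,T]\times\R^2$ that are supported in a fixed compact set and are bounded in $L^\infty_tC^3$ together with their time derivatives. Set $U=\nabla^\perp\Psi$, $M=1+\sup|\nabla^2\Psi|$ and
\[
R_1=\p_tU_1+U\cdot\nabla U_1+\p_xP,\qquad R_2=U_2+\p_yP.
\]
With the notation \eqref{eq:scale}, define
\[
\bar u=\theta\nabla^\perp(\Psi^\theta)=(\theta U_1^\theta,\theta^2U_2^\theta).
\]
In this section, implicit constants and $o(1)$ terms as $\theta\to0$ may depend on $\Psi$, $P$ and $T$. They are uniform in $t\le T\theta^{-2}$ and in the choice of the solution.

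\begin{prop}\label{prop:limit}
There is an absolute constant $C$ such that every solution of \eqref{eq:NL} with data $(\bar u(0),0)$ satisfies
\[
\sup_{t\le T\theta^{-2}}\|u(t)-\bar u(t)\|^2\le\theta\Big(Ce^{CM^2T}\|(R_1,R_2)\|_{L^2([0,T]\times\R^2)}^2+o(1)\Big).
\]
\end{prop}

A direct energy estimate loses the factor $\exp(\int\|\nabla\bar u\|_{L^\infty}dt)$, which is of size $e^{C/\theta}$. This loss comes from the term $\int\p_y\bar u_1\,w_1w_2$, where $w=u-\bar u$. The good unknown lets us exchange the vertical velocity for the current, which is dissipated. The next lemma shows that the error in this exchange is negligible.

\begin{lemma}\label{lem:G}
Let $F$ be a compactly supported function on $[0,T]\times\R^2$ with $F$ and $\p_tF$ bounded. Then every solution as in Proposition \ref{prop:limit} satisfies
\begin{align}
\theta\int_0^t\!\!\int F^\theta\,G&=o(1),\label{eq:G1}\\
\int_0^t\!\!\int(\p_y^2\Psi)^\theta\,u_1\,G&=o(1).\label{eq:G2}
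\end{align}
\end{lemma}

We first record the a priori bounds used in both proofs. Since $\|\bar u(0)\|_{H^1}\lesssim\theta^{1/2}$, Proposition \ref{prop:H1} gives
\begin{align}\label{eq:ap1}
\|(u,b)\|_{L^\infty_tH^1}+\|j\|_{L^2_tH^1}\lesssim\theta^{1/2}.
\end{align}
We fix the potential by
\[
\phi(t)=\int_0^t(j+u_2-u_1b_2+u_2b_1)\,dt'.
\]
The induction equation gives $\nabla^\perp\phi=b$, so \eqref{eq:G} holds. Moreover $\|\phi(t)\|\lesssim t\,\theta^{1/2}$.

Splitting the Fourier integral at $|\xi|=\theta^2$ and $|\xi|=1$ shows that
\[
\|f\|_{L^\infty}\lesssim\theta^2\|f\|+|\log\theta|^{1/2}\|\nabla f\|_{H^1}.
\]
We apply this to $\phi$ and to $b$. With $\sigma:=(\theta|\log\theta|)^{1/2}$, we obtain on $[0,T\theta^{-2}]$
\begin{align}\label{eq:ap2}
\|\phi\|_{L^\infty_{t,x,y}}+\|b\|_{L^2_tL^\infty}\lesssim\sigma.
\end{align}
By the Cauchy--Schwarz inequality in time,
\begin{align}\label{eq:ap3}
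\begin{gathered}
\int\|j\|\,dt\lesssim\theta^{-1/2},\qquad\int\|b\|_{L^\infty}dt\lesssim\sigma\theta^{-1},\\
\int\|b\|_{L^\infty}\|j\|\,dt\lesssim\sigma\theta^{1/2}.
\end{gathered}
\end{align}
All test functions below are supported in a rectangle $Q$ with $|Q|\lesssim\theta^{-1}$. In particular $\|u\|_{L^1(Q)}\lesssim1$. We also use $\|\nabla b\|=\|j\|$.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By the definition of $R_1$ and $R_2$,
\[
\p_t\bar u+\bar u\cdot\nabla\bar u+\theta^2\nabla(P^\theta)=\big(\theta^3R_1^\theta,\ \theta^2R_2^\theta-\bar u_2+O(\theta^4)\mathbf 1_Q\big).
\]
The difference $w=u-\bar u$ satisfies the relative energy identity
\begin{align*}
\frac12\frac{d}{dt}\big(\|w\|^2+\|b\|^2\big)+\|j\|^2={}&-\int\bar u\cdot(\p_xb+b\cdot\nabla b)-\int(w\cdot\nabla\bar u)\cdot w\\
&-\int w\cdot(\p_t\bar u+\bar u\cdot\nabla\bar u).
\end{align*}
We make four observations about its right-hand side.
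\begin{itemize}
\item Since $\p_xb=\nabla b_1+je_2$, we have $\int\bar u\cdot\p_xb=\int\bar u_2j$.
\item By \eqref{eq:ap3} and $\|\bar u\|\lesssim\theta^{1/2}$, the time integral of $\int\bar u\cdot(b\cdot\nabla b)$ is $O(\theta\sigma)$.
\item We have $\p_y\bar u_1=-\theta(\p_y^2\Psi)^\theta$, and all other entries of $\nabla\bar u$ are bounded by $M\theta^2$.
\item The term $O(\theta^4)\mathbf 1_Q$ contributes $O(\theta^2)$ after integration in time.
\end{itemize}
Up to terms whose time integral is $o(\theta)$, the right-hand side is therefore at most
\begin{align}\label{eq:rhs}
\begin{split}
&-\int\bar u_2j+\int\big(\bar u_2-\theta^2R_2^\theta+\theta(\p_y^2\Psi)^\theta w_1\big)w_2\\
&\qquad+\theta^3\|R_1^\theta\|\,\|w\|+CM\theta^2\|w\|^2.
\end{split}
\end{align}

Now write $w_2=G-Z$ with $Z:=j+\bar u_2$. The part of \eqref{eq:rhs} containing $G$ is
\[
\theta^2\int\big(U_2-R_2-U_1\p_y^2\Psi\big)^\theta G+\theta\int(\p_y^2\Psi)^\theta u_1G.
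\]
By Lemma \ref{lem:G} its time integral is $o(\theta)$. The terms without $G$ complete a square, since
\[
\|j\|^2+\int\bar u_2j+\int\bar u_2Z=\|Z\|^2.
\]
As $w(0)=b(0)=0$, we arrive at
\begin{align*}
\frac12\|w(t)\|^2+\int_0^t\|Z\|^2\le{}&\int_0^t\big(\theta^2\|R_2^\theta\|+M\theta\|w\|\big)\|Z\|\\
&+\int_0^t\big(\theta^3\|R_1^\theta\|\,\|w\|+CM\theta^2\|w\|^2\big)+o(\theta).
\end{align*}
Young's inequality absorbs $Z$. After a change of variables in the residual terms we find
\[
\|w(t)\|^2\le CM^2\theta^2\int_0^t\|w\|^2+C\theta\|(R_1,R_2)\|_{L^2([0,T]\times\R^2)}^2+o(\theta).
\]
Gr\"onwall's inequality on $[0,T\theta^{-2}]$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
For \eqref{eq:G1} we write $G=\p_t\phi+u\cdot\nabla\phi$ and integrate by parts in time. The boundary term and the term with $\p_tF$ are $O(\theta|Q|\sigma)=O(\sigma)$. By \eqref{eq:ap3}, the transport term is bounded by
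\[
\theta\int\|F^\theta\|\,\|u\|\,\|b\|_{L^\infty}dt\lesssim\sigma.
\]

For \eqref{eq:G2} we use the label $y-\phi$ of the magnetic field lines. With $D_t=\p_t+u\cdot\nabla$, it satisfies
\[
D_t(y-\phi)=-j,\qquad\nabla(y-\phi)=(-b_2,1+b_1).
\]
For $F$ equal to $\Psi$ or one of its derivatives, set
\[
\widetilde F=F(\theta^2t,\theta x,y-\phi),\qquad[F]=F^\theta-\widetilde F.
\]
By \eqref{eq:ap2}, every bracket below is bounded by $C\sigma\mathbf 1_Q$. Denoting derivatives of $F$ by subscripts, the chain rule gives
\begin{align}
D_t[F]&=F_y^\theta G-[F_y]j+\theta^2[F_t]+\theta u_1[F_x],\label{eq:c1}\\
\p_x[F]&=\theta[F_x]+\widetilde{F_y}\,b_2,\label{eq:c2}\\
\p_y[F]&=[F_y]-\widetilde{F_y}\,b_1.\label{eq:c3}
\end{align}

Let $H=[\Psi_y]$. By \eqref{eq:c1}, \eqref{eq:ap1} and \eqref{eq:ap3},
\begin{align*}
\Big|\int_0^t\!\!\int u_1\big(\Psi_{yy}^\theta G-D_tH\big)\Big|&\lesssim\sigma\int_0^t\big(\|u\|\,\|j\|+\theta^2\|u\|_{L^1(Q)}+\theta\|u\|^2\big)\\
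&\lesssim\sigma.
\end{align*}
Since $H(0)=0$, the momentum equation gives
\[
\int_0^t\!\!\int u_1D_tH=\int u_1H(t)-\int_0^t\!\!\int H\big(b\cdot\nabla b_1-\p_x\Pi+\p_xb_1\big).
\]
This identity is justified because $\p_tH$ and $\nabla H$ belong to $L^2_tL^4$, while $\p_tu$ belongs to $L^\infty_tL^{4/3}_{loc}$. The boundary term is $O(\sigma)$. We treat the other three terms in turn.

\underline{The quadratic Lorentz force.}
Since $\|H\|\lesssim\sigma\theta^{-1/2}$, this term is $O(\sigma^2)$ by \eqref{eq:ap3}.

\underline{The pressure.}
We have $\Pi=(-\Delta)^{-1}\p_k\p_l(u_ku_l-b_kb_l)$, and hence
\[
\|\Pi\|_{L^{4/3}}\lesssim\|(u,b)\|_{L^{8/3}}^2\lesssim\theta.
\]
By \eqref{eq:c2},
\[
\|\p_xH\|_{L^4}\lesssim\theta^{-1/4}(\theta\sigma+\|b\|_{L^\infty}).
\]
After an integration by parts, \eqref{eq:ap3} bounds this term by $C\sigma\theta^{-1/4}$.

\underline{The linear Lorentz force.}
By \eqref{eq:c3}, $H=\p_y[\Psi]+\widetilde{\Psi_y}\,b_1$. Two integrations by parts give
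\[
\int H\p_xb_1=\int\p_x[\Psi]\,\p_yb_1+\int\widetilde{\Psi_y}\,b_1\p_xb_1.
\]
By \eqref{eq:c2}, the right-hand side is at most $C\theta^{-1/2}(\theta\sigma+\|b\|_{L^\infty})\|j\|$. Its time integral is $O(\sigma)$.

Since $\sigma\theta^{-1/4}\to0$, this proves \eqref{eq:G2}.
\end{proof}

\section{Nonlinear Instability: Growth of Sobolev Norms}\label{sec:inst}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We choose, in this order, a frequency $n$, a size $L$, an aspect ratio $\theta$, a number of copies $m$ and a distance $d$. Constants $C_n$ may depend on $n$. All other constants are independent of the five parameters.

For large $n$ set
\[
\delta=n^{1-N},\qquad T=\lfloor\delta^{-2/3}\rfloor,\qquad\lambda=nT.
\]
By \eqref{eq:range},
\begin{align}\label{eq:gain}
\delta\lambda^{s-1}\approx n^{(s-1)-\frac13(N-1)(5-2s)}\longrightarrow\infty\qquad\text{as }n\to\infty.
\end{align}
Let $\Psi$ be the solution of Proposition \ref{prop:model}, extended periodically to $\R^2$, and let $P$ be its pressure from \eqref{eq:modelU}.

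\underline{One block.}
Let $\rho$ be a smooth cutoff that equals one on $[-L,L]^2$, is supported in $[-L-1,L+1]^2$, and has derivatives bounded uniformly in $L\ge1$. We apply Proposition \ref{prop:limit} to $(\rho\Psi,\rho P)$ on $[0,T-1]$. Here $M\le C_n$. The residuals are bounded by $C_n$ and are supported on a set of area $O(L)$.

Set $t_*=(T-1)\theta^{-2}$ and
\[
\psi_0=\theta(\rho\Psi)^\theta|_{t=0}\in C_c^\infty(\R^2).
\]
For small $\theta$, every solution with data $(\nabla^\perp\psi_0,0)$ then satisfies
\begin{align}\label{eq:close}
\|u(t_*)-\bar u(t_*)\|\le C_n(\theta L)^{1/2}.
\end{align}

We test the vorticity against
\[
\zeta(x,y)=\rho(\theta x,y)\,\chi(y)\cos(n\theta x+\lambda y).
\]
The vorticity of $\bar u$ is
\[
\bar\omega=\theta\big(\p_y^2(\rho\Psi)+\theta^2\p_x^2(\rho\Psi)\big)^\theta.
\]
Hence \eqref{eq:growth} gives
\[
\int\bar\omega(t_*)\zeta\ge4c_0\delta L^2-C_nL-C_n\theta^2L^2.
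\]
Since $\|\nabla\zeta\|\le C_nL\theta^{-1/2}$, the bound \eqref{eq:close} shows that replacing $\bar\omega$ by $\omega$ costs at most $C_nL^{3/2}$. We fix $L$ large. Then, for all sufficiently small $\theta\le1/n$, every solution with data $(\nabla^\perp\psi_0,0)$ satisfies
\begin{align}\label{eq:block}
\int\omega(t_*)\zeta\ge3c_0\delta L^2.
\end{align}

\underline{Many blocks.}
For $m\ge1$ and $d>2L+2$ define
\[
\psi_{in}=\sum_{k=1}^m\psi_0(x,y-kd),\qquad\zeta_m=\sum_{k=1}^m\zeta(x,y-kd).
\]
We claim that, for $d$ sufficiently large, every solution with data $(\nabla^\perp\psi_{in},0)$ satisfies
\begin{align}\label{eq:blocks}
\int\omega(t_*)\zeta_m\ge2mc_0\delta L^2.
\end{align}
Otherwise there are $d\to\infty$, corresponding solutions, and a fixed index $k$ for which the $k$-th summand contributes less than $2c_0\delta L^2$. Translate these solutions by $kd$ in the $y$-direction. Their data then converge weakly in $H^1$ to $(\nabla^\perp\psi_0,0)$. Proposition \ref{prop:H1} yields a limiting solution that violates \eqref{eq:block}. This proves the claim.

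\underline{The size of the data.}
The functions $\psi_{in}$ and $\zeta_m$ are supported on a set of area comparable to
\[
\mathcal A:=mL^2/\theta.
\]
By \eqref{eq:data}, $\psi_{in}$ is the sum of a shear part and a wave part. Their derivatives of order $l$ are bounded by $C_l\theta$ and $C_l\theta\delta n^{l-2}$, respectively. We interpolate between integer orders for each part and use $\delta n^{N-1}=1$. This gives
\begin{align}\label{eq:upper}
\|\psi_{in}\|_{W^{N+1,p}}\le C_1\theta\mathcal A^{1/p}.
\end{align}

\underline{The size of the solution.}
We can write $\zeta_m=\operatorname{Re}(e^{i\lambda y}g)$, where each derivative of $g$ is bounded independently of the parameters. Repeated integration by parts in $y$ gives, for integers $r\ge0$,
\[
\Big|\int f\zeta_m\Big|\lesssim\lambda^{-r}\mathcal A^{1-1/p}\|f\|_{W^{r,p}}.
\]
By interpolation the same bound holds for $r=s-1$. We take $f=\omega(t_*)$ and use \eqref{eq:blocks} together with $mL^2=\theta\mathcal A$. This yields
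\begin{align}\label{eq:lower}
\|u(t_*)\|_{W^{s,p}}\ge c_1\,\delta\lambda^{s-1}\,\theta\mathcal A^{1/p}.
\end{align}

\underline{The choice of parameters.}
By \eqref{eq:gain} we may fix $n$ so large that
\[
c_1\delta\lambda^{s-1}\eps\ge2C_1K,
\]
and then fix $L$ as above. Since $p>1$, we can take $\theta$ so small that \eqref{eq:block} holds and
\[
C_1\theta^{1-1/p}L^{2/p}\le\eps.
\]
Then there is an $m\ge1$ with $\eps/2\le C_1\theta\mathcal A^{1/p}\le\eps$. Finally we choose $d$ so that \eqref{eq:blocks} holds. The theorem follows from \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
For $K\in\mathbb N$, let $\mathcal F_K$ be the set of data admitting a solution with $\sup_t\|u(t)\|_{H^s}\le K$. It is closed, by Proposition \ref{prop:H1} and weak lower semicontinuity of the norm. We show that it has empty interior.

Suppose that $\mathcal F_K$ contains a neighborhood of some $(u_0,b_0)$. In both cases of the corollary, this neighborhood contains all data of the space within some $H^N$-distance $r$ of $(u_0,b_0)$, with $N$ satisfying \eqref{eq:range}. Theorem \ref{thm:main} provides $u_{in}\in C_c^\infty$ with $\|u_{in}\|_{H^N}<r$, such that every solution with data $(u_{in},0)$ has $\|u(t_*)\|_{H^s}\ge2K$.

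The data $(u_0+u_{in}(x,y-d),\,b_0)$ belong to $\mathcal F_K$ for all $d$. Translate them back by $d$ and let $d\to\infty$. They converge weakly in $H^1$ to $(u_{in},0)$. Proposition \ref{prop:H1} then gives a solution with data $(u_{in},0)$ and $\sup_t\|u(t)\|_{H^s}\le K$, which is a contradiction. Hence $\bigcup_K\mathcal F_K$ is meagre.
\end{proof}

\appendix
\section{Solutions in \texorpdfstring{$H^1$}{H1}}

\begin{proof}[Proof of Proposition \ref{prop:H1}]
The regularity of a solution allows us to test \eqref{eq:NL} with $(u,b)$. This gives
\[
\|(u,b)(t)\|^2+2\int_0^t\|j\|^2=\|(u_{in},b_{in})\|^2.
\]

The vorticity solves
\[
\p_t\omega+u\cdot\nabla\omega=(e_1+b)\cdot\nabla j.
\]
Locally in time, the right-hand side belongs to $L^1_tL^2$, and $u\in L^\infty_tH^1$ is divergence-free. By the renormalization theory of \cite{DL}, the $L^2$ balance for $\omega$ therefore holds.

We also have $\p_tb\in L^2_tL^2$ locally in time, so the induction equation can be tested with $-\Delta b$. The terms $(e_1+b)\cdot\nabla$ cancel between the two balances, and we obtain
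\begin{align*}
\frac12\frac{d}{dt}\big(\|\omega\|^2+\|j\|^2\big)+\|\nabla j\|^2&\le C\|\omega\|\,\|j\|_{L^4}^2\\
&\le\frac12\|\nabla j\|^2+C\|j\|^2\|\omega\|^2.
\end{align*}
Gr\"onwall's inequality and the energy identity give \eqref{eq:H1}.

For the second statement, \eqref{eq:H1} bounds the sequence uniformly, and the equations bound its time derivatives in $L^\infty_tH^{-1}$. By the Aubin--Lions lemma, a subsequence converges in $C([0,t];L^2_{loc})$ for every $t$. It also converges weakly in $H^1$ at each time. This suffices to pass to the limit in the quadratic terms, and the limit inherits the required bounds.
\end{proof}

\end{document}
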